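\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{On the Spin Purity of BPS States in the Minahan--Nemeschansky Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
By splitting a singular fibre of type $IV^*$, $III^*$ or $II^*$ into nodal fibres, we study the BPS indices of the $E_6$, $E_7$ and $E_8$ Minahan--Nemeschansky theories, defined through the wall-crossing formula. We prove for all charges the pattern conjectured by Hollands and Neitzke: the index of $n$ times a primitive charge is $(-1)^{n+1}n$ times the character of a representation of the flavour algebra. We also show that their proposed explanation, spin purity, fails for the refined index.

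\section{Introduction}

Minahan and Nemeschansky \cite{MN} found four-dimensional superconformal field theories with flavour algebra $\g=E_6,E_7,E_8$. The Coulomb branch of each is the base of an elliptic fibration with one singular fibre, of Kodaira type $IV^*$, $III^*$ or $II^*$. The BPS states are expected to be holomorphic discs with boundary on a smooth fibre. Lin \cite{Lin} gave a method for counting such discs near a degenerate fibre. One splits the fibre into nodal ones, counts tropical discs, and reads off the answer far from the singularities, where it is invariant under the monodromy. He carried this out for the types $I_n$, $II$, $III$ and $IV$, whose spectra are finite. In the three exceptional cases the spectrum is infinite, and its multiplicities have been computed along only a few rays of the charge lattice.

Hollands and Neitzke \cite{HN} made the first such computations, for $E_6$, using spectral networks. Whenever the electromagnetic charge was $n$ times a primitive one, they found that the irreducible representations of $\g$ occur with multiplicities that are positive multiples of $(-1)^{n+1}n$. This is the contribution of a multiplet of spin $n/2$. They proposed that all states of such a charge lie in multiplets of this spin, and called the hypothesis \emph{spin purity}. Hao, Hollands and Neitzke \cite{HHN} found the same pattern for $E_7$, on one ray up to $n=11$ (up to $n=200$ without flavour) and on another up to $n=5$. Distler, Martone and Neitzke \cite{DMN} studied all three theories by string networks. They suggested the weaker \emph{factorization hypothesis}, that the space of states is a tensor product of the spin $n/2$ multiplet with some other representation. To our knowledge the following questions, which are open problems 2, 3 and 8 in \cite[\S1.2]{HN}, have remained open.

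\begin{question}\label{q1}
Does the pattern hold for every charge, in all three theories?
\end{question}
\begin{question}\label{q2}
Is spin purity true?
\end{question}

Let $\mathbf{\Omega}(z;y)$ be the refined index of the electromagnetic charge $z$, regarded as a function on the flavour torus (Definition \ref{def:index}). The numerical index is its value at $y=1$. A multiplet of spin $k/2$ contributes
\[
[k]=(-y)^{k-1}+(-y)^{k-3}+\dots+(-y)^{1-k}.
\]
Write $V_\nu$ for the irreducible representation of $\g$ with highest weight $\nu$.

\begin{thm}\label{main}
Let $\g$ be $E_6$, $E_7$ or $E_8$, and let $z$ be $n$ times a primitive charge, $n\geq1$. Then $\mathbf{\Omega}(z;y)$ is a finite sum $\sum_\nu m_\nu(y)\ch V_\nu$, where
\begin{enumerate}
\item each $m_\nu$ is a sum of polynomials $[k]$ with $k\equiv n \pmod 2$, and
\item each $m_\nu$ is divisible by $[n]$ in $\Z[y^{\pm1}]$.
\end{enumerate}
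In particular, $\mathbf{\Omega}(z;1)$ is $(-1)^{n+1}n$ times the character of a representation of $\g$.
\end{thm}

This answers Question \ref{q1}. The answer to Question \ref{q2} is negative. Each theory has a primitive charge with index $\ch\g+[3]$. The $E_7$ theory also has a charge with $n=2$ and index $[2]\ch\g+[4]$, which contradicts the factorization hypothesis.

Since the theories have no mathematical construction, a theorem about their indices needs a definition. We use the Kontsevich--Soibelman wall-crossing formula \cite{KS1,KS2} for a standard nodal deformation of the singular fibre. This follows \cite{Lin}, and it is the prescription proposed in problem 7 of \cite{HN}. Its agreement with the spectral network algorithm is a physical expectation that we do not prove. The $E_7$ values computed in Section \ref{sec:ex} agree with \cite{HHN}.

The proof identifies the indices with the intersection cohomology of moduli spaces of \emph{acyclic} sheaves on a del Pezzo surface. The model for this step is Bousseau's description of sheaves on $\PP^2$ by scattering \cite{B1}. Divisibility is then proved on the tropical side, by expanding at roots of unity. An analogous divisibility for one-dimensional sheaves was conjectured in \cite{CGKT} and proved for $\PP^2$ in \cite{B2}. Positivity is proved on the sheaf side, by an action of $\g$ through Hecke correspondences. Such actions are due to Nakajima \cite{Na} and, for moduli of stable sheaves, to Yoshioka \cite{Y}. Our moduli spaces are in general singular, so we act on framed moduli spaces and recover intersection cohomology from a Lefschetz operator.

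Section \ref{sec:def} defines the indices, and Section \ref{sec:sheaves} proves the correspondence with sheaves. Divisibility is established in Section \ref{sec:div}, and Theorem \ref{main} in Section \ref{sec:flavour}. Section \ref{sec:ex} contains the counterexamples. We work over $\C$.

\section{BPS Indices from a Nodal Deformation}\label{sec:def}

\subsection{The Charge Lattice}
Fix $r\in\{6,7,8\}$ and put $d=9-r$ and $\g=E_r$. Let $\pi:S\to\PP^2$ be a del Pezzo surface of degree $d$, with exceptional curves $E_1,\dots,E_r$. Let $h$ be the pull-back of a line and $H=-K$ the anticanonical class. The charge lattice is
\[
\Gamma=\{\gamma\in K(S):\chi(\gamma)=0\}.
\]
We write $\gamma=(\rho,c)$ in terms of its rank and first Chern class, and put $\delta=c\cdot H$. The pair $(\rho,\delta)\in\Z^2$ is the \emph{electromagnetic charge}, and $n(\gamma)=\gcd(\rho,\delta)$. Riemann--Roch gives
\begin{equation}\label{euler}
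\begin{aligned}
\chi(\gamma,\gamma')&=-\rho\rho'-\rho'\delta-c\cdot c',\\
\langle\gamma,\gamma'\rangle&:=\chi(\gamma,\gamma')-\chi(\gamma',\gamma)=\rho\delta'-\rho'\delta .
\end{aligned}
\end{equation}
The sublattice $Q=\{\rho=\delta=0\}$ is the root lattice of $\g$. For $\alpha\in Q$ and $\xi\in K(S)$ put $(\alpha,\xi)=-c_1(\alpha)\cdot c_1(\xi)$, which equals both $\chi(\alpha,\xi)$ and $\chi(\xi,\alpha)$. The \emph{flavour weight} $\lambda(\gamma)$ is the functional $\alpha\mapsto(\alpha,\gamma)$ on $Q$.

Put $\cE_i=\cO_{E_i}(-1)$. The classes $e_i=[\cE_i]$, $u_1=[\cO(-h)]$ and $u_2=[\cO(-2h)]$ form a basis of $\Gamma$. Let $T_u(\gamma)=\gamma+\langle\gamma,u\rangle u$ be the Picard--Lefschetz transformation, and put $T=T_{e_1}\cdots T_{e_r}$. Define
\[
\Theta(\rho,c)=\big((1-d)\rho-\delta,\ c+\rho H\big).
\]
Checking on the basis gives $\Theta^{-1}=T\,T_{u_2}T_{u_1}$. The map $\Theta$ preserves $\lambda$ and $n$. On $\Z^2$ it is a rotation of order $3$, $4$, $6$ for $r=6,7,8$, and the sector $\rho>0$, $-d<\delta/\rho\leq0$ is a fundamental domain. It is the monodromy of a fibre of type $IV^*$, $III^*$, $II^*$. The $r+2$ basis vectors are the vanishing cycles of the nodal deformation denoted $\mathbf{A}^r\mathbf{X}_{[2,-1]}\mathbf{C}$ in \cite{DHIZ}.

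\subsection{The Affine Surface}
For $p=(s,t)\in\mathbb{R}^2$ put
\[
\theta_p(\gamma)=c\cdot(h+tH)-s\rho,\qquad \kappa(t)=K\cdot(h+tH)=-3-dt .
\]
Consider the regions
\[
W=\{t\geq0,\ \kappa(t)\leq s\leq0\},\qquad \Delta=\{-\tfrac13\leq t\leq0,\ -3-9t\leq s\leq0\}.
\]
We glue charts by automorphisms $g$ of $\Gamma$, identifying $p$ with the point $p'$ for which $\theta_{p'}\circ g=\theta_p$. The left edge of $W$ is glued to its right edge by $\Theta$, and the left edge of $\Delta$ to its right edge by $\Theta T$. The top of $\Delta$ is glued to the bottom of $W$ by the identity for $s>-3/2$ and by $T$ for $s<-3/2$.

The result is an integral affine surface with two singular points. The nodal fibres $e_i$ lie together at $p_0=(-3/2,0)$, and the nodal fibres $u_1,u_2$ lie together at the apex $o=(0,-1/3)$. For large $t$ the surface is a cone with monodromy $\Theta$. The whole picture is symmetric under the reflection given on $W$ by
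\begin{equation}\label{refl}
(s,t)\mapsto(\kappa(t)-s,t),\qquad (\rho,c)\mapsto(\rho,\rho K-c).
\end{equation}

\subsection{Scattering}
We use the quantum torus over $\Q(y)$ with $x^\gamma x^{\gamma'}=(-y)^{\langle\gamma,\gamma'\rangle}x^{\gamma+\gamma'}$, and the series
\[
\Psi(x^\gamma)=\exp\sum_{k\geq1}\frac{x^{k\gamma}}{k(y^{-k}-y^k)} .
\]
A \emph{ray} of class $\gamma$ is a segment or half-line in the line $\theta(\gamma)=0$, oriented by the vector $(\delta,\rho)$ and carrying a term $f(y)x^\gamma$. For a regular point $p$ and a direction $v$, let $A_v^{\rm in}$ and $A_v^{\rm out}$ be the exponentials of the sums of the terms arriving at $p$ and leaving $p$ in the direction $v$. A collection of rays is \emph{consistent} at $p$ if
\begin{equation}\label{KS}
\prod_v A^{\rm in}_v=\prod_v A^{\rm out}_v .
\end{equation}
On the left $v$ precedes $v'$ when $\langle v,v'\rangle>0$, and on the right the order is reversed. Iterating \eqref{KS} expresses each outgoing term as a weighted count of tropical discs \cite{GPS}.

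The \emph{initial rays} are as follows. From $p_0$, the two halves of the bottom edge of $W$ carry $\sum_i\log\Psi(x^{e_i})$ to the right and $\sum_i\log\Psi(x^{-e_i})$ to the left. At $o$, factor
\begin{equation}\label{kron}
\Psi(x^{u_1})\Psi(x^{-u_2})=\prod_{b/a\ \text{increasing}}\Phi_{b/a},
\end{equation}
where $\Phi_{b/a}$ involves only classes proportional to $bu_1-au_2$. By \cite{R}, it is the generating series of semistable representations of the Kronecker quiver with three arrows. For each $b/a\in[2,\infty]$, a ray carrying $\log\Phi_{b/a}$ crosses $\Delta$ from $o$. For $b/a>2$ we add its mirror image, obtained by exchanging $u_1$ and $u_2$.

The rays from $o$ are simply those produced by two nodal fibres. Indeed, slide the two nodal points away from $o$ along their invariant lines. Then $o$ becomes a regular point where rays of classes $-u_1$ and $-u_2$ scatter, and the reflection functors of the quiver turn the outcome into the list above.

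\begin{definition}\label{def:diagram}
A \emph{BPS diagram} consists of the initial rays and of further rays in $W$ of positive rank, finitely many of each rank, such that \eqref{KS} holds at every regular point of $W$.
\end{definition}

\begin{lem}\label{unique}
The series $A_v^{\rm out}$ of a BPS diagram are obtained from the initial rays, up to any given rank, by finitely many applications of \eqref{KS}. In particular they are unique.
\end{lem}
\begin{proof}
All further rays move upwards, and the outgoing classes at a point are sums of incoming ones. An outgoing ray depends only on incoming rays of at most its rank. This is clear away from the glued edge. On that edge, a class written $(\rho,c)$ in the right-hand chart has rank $\min(\rho,\rho+\delta)$ in $W$ when it arrives and $\max(\rho,\rho+\delta)$ when it leaves. Up to a given rank there are finitely many vertices, and we treat them in order of increasing $t$.
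\end{proof}

Existence is part of Theorem \ref{corr}. Let $\gamma$ lie in the fundamental sector. For large $t$ the line $\theta(\gamma)=0$ lies in $W$, except that it must be read through the gluing if $\delta=0$ and $c\cdot h>0$. Let $f_\gamma x^\gamma$ be the total term of class $\gamma$ that it carries for large $t$.

\begin{definition}\label{def:index}
The \emph{refined BPS indices} $\Omega(\gamma;y)$ are defined by
\begin{equation}\label{multi}
f_\gamma=\sum_{k\mid\gamma}\frac{\Omega(\gamma/k;y^k)}{k(y^{-k}-y^k)},
\end{equation}
and are extended to $\Gamma\setminus Q$ by invariance under $\Theta$. For $z\in\Z^2\setminus\{0\}$ we put $\mathbf{\Omega}(z;y)=\sum_\gamma\Omega(\gamma;y)e^{\lambda(\gamma)}$, summed over the classes of electromagnetic charge $z$.
\end{definition}

\section{Tropical Discs and Acyclic Sheaves}\label{sec:sheaves}

\subsection{The Categories}
Let $\omega$ be a non-negative combination of $h$ and $H$, let $K\cdot\omega<s\leq0$, and put $\theta(F)=c_1(F)\cdot\omega-s\operatorname{rk}F$. Call a sheaf \emph{$\theta$-semistable} if $\theta(F)=0$ and $\theta\leq0$ on its subsheaves. Torsion is allowed. Such sheaves are closed under kernels, cokernels and extensions. Let $\cA(\omega,s)$ be the category of those with $H^*(F)=0$. The same definition on $\PP^2$, with $\omega=h$, gives categories $\cA_{\PP^2}(s)$.

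\begin{lem}\label{basic}
\begin{enumerate}
\item A $\theta$-semistable sheaf has $H^2=0$, and $\cA(\omega,s)$ is closed under kernels, cokernels and extensions.
\item If $\omega$ is ample, the objects are torsion free and $\Ext^2$ vanishes between them. If moreover $s<0$, they are locally free, and $F\mapsto F^*\otimes K$ is an anti-equivalence onto $\cA(\omega,K\cdot\omega-s)$.
\item $\cA(H,s)$ consists of the Gieseker semistable sheaves of slope $s$ with $\chi=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $\theta(K)<0$, we have $\Hom(F,K)=0$, so $H^2(F)=0$. The image of a morphism in $\cA(\omega,s)$ has $H^0=0$ as a subsheaf. It has $H^1=0$ because the kernel has $H^2=0$. Hence the image, kernel and cokernel are acyclic.

(2) A torsion subsheaf has finite length and no sections, so it is zero. We have $\Ext^2(F,F')=\Hom(F',F\otimes K)^*=0$ by slopes. If $s<0$, then $H^0(F^{**})=0$, so $H^0(F^{**}/F)$ injects into $H^1(F)=0$. The last claim is Serre duality.

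(3) A subsheaf of slope $s$ of an object has $H^0=H^2=0$, hence $\chi\leq0$. Conversely, a Gieseker semistable sheaf of slope $s$ with $\chi=0$ cannot contain $\cO$ and has $H^2=0$, so it is acyclic.
\end{proof}

Let $\mathsf P$ be the virtual Poincar\'e polynomial, with $\mathsf P(\mathbb{A}^1)=y^2$. For a category $\mathcal C$ of sheaves with moduli stacks $\mathfrak M_\gamma$ of finite type, put
\[
A(\mathcal C)=\sum_\gamma(-y)^{\chi(\gamma,\gamma)}\,\mathsf P(\mathfrak M_\gamma)\,x^\gamma .
\]
The direct sums of one exceptional sheaf of class $\gamma$ give $\Psi(x^\gamma)$. We use the standard Hall algebra identity \cite{J,R}. Suppose that $\Ext^2$ vanishes on $\mathcal C$, and that every object has a unique filtration with successive quotients in $\mathcal C_1,\mathcal C_2,\dots$, starting from the subobject. Then
\begin{equation}\label{hall}
A(\mathcal C)=A(\mathcal C_1)A(\mathcal C_2)\cdots .
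\end{equation}

For $p=(s,t)\in W$ not on the left edge, put $\cA_p=\cA(h+tH,s)$. We also allow points at $t=\infty$, with categories $\cA(H,\mu)$ for $-d<\mu\leq0$. Rescaling $(\omega,s)$ changes nothing, so we may let $\omega$ run over the closed segment from $h$ to $H$.

\begin{lem}\label{local}
Fix $\rho_0>0$.
\begin{enumerate}
\item Only finitely many classes of rank at most $\rho_0$ occur in the categories $\cA_p$ with $0<t\leq\infty$. Call their lines \emph{walls}.
\item Let $\gamma$ have rank $0<\rho\leq\rho_0$. Let $[p,q]$ be a segment of the line $\theta(\gamma)=0$ along which the categories are defined. Suppose that $(p,q]$ lies in $0<t<\infty$ and meets no wall transversally. Then a sheaf of class $\gamma$ lies in $\cA_q$ if and only if it lies in $\cA_p$ and $\theta_q\leq0$ on all its subobjects in $\cA_p$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A simple object has $\chi(\gamma,\gamma)\leq1$, that is, $-c^2-\rho\,c\cdot H\leq1+\rho^2$. Also $|c\cdot\omega|\leq3\rho$, where $\omega$ ranges over a compact set with $\omega^2>0$. The Hodge index theorem now bounds $c$.

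(2) Let $F$ be acyclic of class $\gamma$. The integers $c_1(F')\cdot h$ and $c_1(F')\cdot H$ are bounded above on the subsheaves $F'\subset F$. Hence $m(x)=\max_{F'}\theta_x(F')$ is the maximum of finitely many linear functions of $x\in[p,q]$. Its zero set $I=\{x:F\in\cA_x\}$ is a closed interval.

Suppose that $x\in I$ is a limit of points outside $I$. Take such a point $x'$ very close to $x$, and let $F'$ be the largest subsheaf maximizing $\theta_{x'}$. Then $\theta_x(F')=0<\theta_{x'}(F')$. Every non-zero subsheaf of $F/F'$ has $\theta_{x'}<0$, while every quotient of $\cO$ has $\theta_{x'}\geq0$. So $H^0(F/F')=0$, and hence $H^1(F')=0$. Since $H^0(F')=H^2(F')=0$ as well, $F'$ is a subobject of $F$ in $\cA_x$.

By hypothesis this forces $x=p$. Thus $I$ is empty, or $I=[p,q]$, or $I=\{p\}$ and $F$ has a subobject in $\cA_p$ with $\theta_q>0$.
\end{proof}

\subsection{The Glued Edge}
For an acyclic complex $F$ with derived dual $F^\vee$, put
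\[
\iota F=\operatorname{Cone}\big(R\Gamma(F^\vee)\otimes\cO\to F^\vee\big).
\]
Duality exchanges the two orthogonals of $\cO$, and left and right mutation through $\cO$ are mutually inverse. So $\iota$ is an involutive anti-equivalence of the category of acyclic complexes. It works in families, commutes with $L\pi^*$, and acts on classes by $(\rho,c)\mapsto(\rho+\delta,-c)$.

\begin{lem}\label{iota}
If $\omega$ is ample, then $\iota$ preserves $\cA(\omega,0)$. It also preserves $\cA_{\PP^2}(0)$.
\end{lem}
\begin{proof}
Let $F$ be an object and put $V^i=\Ext^i(F,\cO)$. We have $V^2=H^0(F\otimes K)^*=0$, so there is an exact sequence
\begin{multline*}
0\to\mathcal H^{-1}(\iota F)\to V^0\otimes\cO\xrightarrow{\ \phi\ }F^*\to\mathcal H^0(\iota F)\\
\to V^1\otimes\cO\xrightarrow{\ \psi\ }\mathcal{E}xt^1(F,\cO)\to\mathcal H^1(\iota F)\to0 .
\end{multline*}
The image of $\phi$ is torsion free, globally generated and of degree zero, hence a trivial bundle. Since $\phi$ is injective on sections, it is injective. The sheaf $\mathcal Ext^1(F,\cO)$ has finite length and $H^2(F^*)=0$, so $\psi$ is surjective by the local-to-global sequence. Thus $\iota F$ is an acyclic extension of the $\theta$-semistable sheaves $\ker\psi$ and $\operatorname{coker}\phi$.
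\end{proof}

\subsection{The Initial Rays}
A Kronecker module $M$ of dimension $(a,b)$ defines a complex
\[
C(M)=[\cO(-2)^a\to\cO(-1)^b]
\]
on $\PP^2$, in degrees $-1$ and $0$. The functor $C$ is fully faithful on derived categories. Put $\theta(M)=(2+s)a-(1+s)b$, which is $\theta(C(M))$. The next lemma is essentially due to Dr\'ezet \cite{D}.

\begin{lem}\label{plane}
Let $-2<s\leq0$. If $s<-1$, then $\cA_{\PP^2}(s)=0$. Otherwise $C$ identifies $\cA_{\PP^2}(s)$ with the category of modules $M$ such that $\theta(M)=0$ and $\theta\leq0$ on submodules.
\end{lem}
\begin{proof}
Let $F\in\cA_{\PP^2}(s)$ be non-zero. Then $H^1(F)=0$ and $H^2(F(-1))=\Hom(F,\cO(-2))^*=0$, so $F$ is $1$-regular. The kernel of the surjection $H^0(F(1))\otimes\cO(-1)\to F$ is right orthogonal to $\cO(-1)$ and $\cO$, so it is a sum of copies of $\cO(-2)$. Thus $F=C(M)$ and $s\geq-1$. For $M'\subset M$ the complex $C(M')$ is a sheaf, and the kernel of $C(M')\to F$ embeds in a sum of copies of $\cO(-2)$. Both this kernel and the image have $\theta\leq0$. Hence $\theta(M')\leq0$.

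Conversely, let $M$ be semistable, and let $N$ and $G$ be the kernel and cokernel of the map defining $C(M)$. Then $H^1(G)=H^2(G)=0$. Suppose that $G$ has a quotient with $\theta<0$, and let $G''$ be its Harder--Narasimhan quotient of least slope $s''$. We have $-1\leq s''<s$. The kernel of $G\to G''$ has $H^2=0$, so $G''$ is acyclic. By the first part, $G''=C(M'')$ for a semistable module $M''$ of slope $s''$. The map $C(M)\to G''$ gives a non-zero map $M\to M''$. Its image has $\theta\geq0$ as a quotient of $M$, and $\theta<0$ as a submodule of $M''$, which is absurd.

So all quotients of $G$ have $\theta\geq0$. Now $\theta(G)=\theta(N)$, and $\theta(N)<0$ unless $N=0$. Therefore $N=0$ and $G\in\cA_{\PP^2}(s)$.
\end{proof}

The following is a blow-up formula in the spirit of \cite{NY}.

\begin{lem}\label{bottom}
Let $-2<s\leq0$. Every $F\in\cA(h,s)$ has a unique filtration $F_1\subset F_2\subset F$ in $\cA(h,s)$ such that
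\begin{enumerate}
\item $F_1$ is a direct sum of sheaves $\cO(-E_i)$, and is zero if $s<0$;
\item $F_2/F_1=\pi^*G$ with $G\in\cA_{\PP^2}(s)$;
\item $F/F_2$ is a direct sum of sheaves $\cE_i$.
\end{enumerate}
The groups $\Ext^2$ vanish on $\cA(h,s)$, and $\iota$ preserves $\cA(h,0)$.
\end{lem}
\begin{proof}
An object of rank zero is killed by $R\pi_*$, so it is a direct sum of the $\cE_i$. Hence the $\cE_i$ are simple. Since $\Hom(\cO(-E_i),\cE_j)=0$, the $\cO(-E_i)$ are simple in $\cA(h,0)$. Within each of these two families there are no extensions. If $s<0$, the torsion subsheaf of $F$ is acyclic and the torsion free quotient has negative slope, so $\Hom(\cO(-E_i),F)=0$.

For acyclic $F$, Serre duality and the sequence $0\to\cO(-E_i)\to\cO\to\cO_{E_i}\to0$ give
\begin{equation}\label{serre}
\Ext^k(F,\cE_i)^*\cong\Ext^{1-k}(\cO(-E_i),F).
\end{equation}
Let $F/F_2$ be the largest quotient that is a sum of the $\cE_i$. For $s=0$, let $F_1$ be the largest subobject of $F_2$ that is a sum of the $\cO(-E_i)$. Then $F'=F_2/F_1$ has no maps to $\cE_i$ and none from $\cO(-E_i)$. By \eqref{serre}, $\RHom(F',\cE_i)=0$ for all $i$. So $F'=L\pi^*G$, where $G=R\pi_*F'$ is necessarily a sheaf, and is acyclic. It is semistable because $\theta$ does not see the exceptional curves.

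Conversely, for $G\in\cA_{\PP^2}(s)$, Lemma \ref{plane} shows that $L\pi^*G$ is a sheaf, and it lies in $\cA(h,s)$. By \eqref{serre} there are no maps from an earlier type of piece to a later one. This proves uniqueness.

Let $F$ be any object. Equation \eqref{serre} gives $\Ext^2(\cO(-E_i),F)=0$. A non-zero map $F\to\cE_i$ is surjective, so $\Ext^2(\cE_i,F)=\Hom(F,\cO_{E_i}(-2))^*=0$. The functor $R\pi_*$ sends each piece into $\cA_{\PP^2}(s)$, so $\Ext^2(\pi^*G,F)=0$. Finally, $\iota$ exchanges $\cE_i$ and $\cO(-E_i)$, and it preserves $\pi^*\cA_{\PP^2}(0)$ by Lemma \ref{iota}.
\end{proof}

\subsection{The Correspondence Theorem}
For $\gamma$ in the fundamental sector, let $M_\gamma$ be the moduli space of Gieseker $H$-semistable sheaves of class $\gamma$. Let $IC_\gamma$ be the intersection complex of the closure of its stable locus. This locus is smooth of dimension $1-\chi(\gamma,\gamma)$, and $IC_\gamma=0$ if it is empty.

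\begin{thm}\label{corr}
The BPS diagram exists, and for $\gamma$ in the fundamental sector
\begin{equation}\label{IH}
\Omega(\gamma;y)=\sum_i\dim H^i(M_\gamma,IC_\gamma)\,(-y)^i .
\end{equation}
\end{thm}
\begin{proof}
We work up to a fixed rank. By Lemma \ref{local}, the category $\cA_q$ is constant as $q$ moves along a wall between two consecutive intersection points. Let that segment carry $\log A(\cA_q)$. By Lemma \ref{basic}(2), these rays are symmetric under \eqref{refl}. So it suffices to check \eqref{KS} at points $p$ in the right half of $W$.

For a direction $v$, let $\cA_p^\pm(v)$ consist of the objects of $\cA_p$ whose charge is a multiple of $v$ and whose subobjects $\gamma'$ satisfy $\pm\langle v,\gamma'\rangle\leq0$. These are the semistable objects for the slope $\pm\delta/\rho$. By Harder--Narasimhan filtrations and \eqref{hall},
\begin{equation}\label{HN}
\prod_{\delta/\rho\ \text{increasing}}A(\cA_p^-(v))=A(\cA_p)=\prod_{\delta/\rho\ \text{decreasing}}A(\cA_p^+(v)).
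\end{equation}
If $q$ is obtained by moving from $p$ a small distance $\pm\epsilon$ in the direction $v$, then $\theta_q=\pm\epsilon\langle v,\cdot\rangle$ on $\cA_p$. When $p$ is an interior point, Lemma \ref{local} therefore identifies \eqref{HN} with \eqref{KS}.

Let $p$ lie on the right edge, with $t>0$. The same argument applies unless $q=(s,t')$ has $s>0$. In that case the gluing followed by \eqref{refl} carries $q$ to $\bar q=(-s,t'+s)$, and a class $\gamma$ to $\iota\gamma$. We have $\theta_{\bar q}\circ\iota=-\theta_q$. By Lemma \ref{iota}, $\iota$ therefore identifies the $\theta_q$-semistable objects of $\cA_p$ with the $\theta_{\bar q}$-semistable ones. The latter give the ray at $\bar q$, by Lemma \ref{local}. So \eqref{HN} is again \eqref{KS}.

Let $p=(s,0)$ with $-3/2<s\leq0$. The right side of \eqref{HN} is the outgoing product, by the same arguments and Lemma \ref{bottom}. By Lemmas \ref{plane} and \ref{bottom},
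\[
A(\cA_p)=\Big(\prod_i\Psi(x^{[\cO(-E_i)]})\Big)\cdot\Phi_{(2+s)/(1+s)}\cdot\prod_i\Psi(x^{e_i}),
\]
where the first factor occurs only for $s=0$ and the second only for $s\geq-1$. Since $\Theta(-e_i)=[\cO(-E_i)]$, this is the ordered product of the initial rays arriving at $p$. Finally, $\cA_{p_0}$ has no objects of positive rank, so no further ray starts at $p_0$. We have constructed the BPS diagram.

Now take $p$ at infinity, with $\cA_p=\cA(H,\mu)$. All its classes commute. Filter its objects by the slope $c\cdot h/\rho$. By Lemma \ref{local}, and by Lemma \ref{iota} when $\mu=0$, the semistable factors give the rays that go to infinity in the direction $\mu$. Hence
\[
\log A(\cA(H,\mu))=\sum_{\delta/\rho=\mu}f_\gamma x^\gamma .
\]
We now use the theorem of Manschot and Mozgovoy \cite[Theorem 1.1 and \S3.1]{MM}; see also \cite{Me}. It concerns the Gieseker semistable sheaves with a fixed reduced Hilbert polynomial, when $\Ext^2$ vanishes and the Euler form is symmetric, and it includes the polarization $-K$. It states that the invariants extracted from their series by \eqref{multi} are the right side of \eqref{IH}. By Lemma \ref{basic}(3) it applies here.
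\end{proof}

In particular, $\Omega(\gamma;y)$ is a Laurent polynomial with integer coefficients, invariant under $y\mapsto y^{-1}$.

\section{Divisibility}\label{sec:div}

\begin{thm}\label{div}
The polynomial $\Omega(\gamma;y)$ is divisible by $[n(\gamma)]$.
\end{thm}
\begin{proof}
Let $y_0^2$ be a root of unity of order $\ell\geq2$, and expand rational functions at $y=y_0e^\eta$. Call a class \emph{central} if its electromagnetic charge lies in $\ell\Z^2$. Let $\mathfrak L$ be the space of series $\sum g_\gamma x^\gamma$ such that
\[
g_\gamma\in\C\eta^{-1}+\eta\,\C[[\eta]]\ \text{ if $\gamma$ is central},\qquad g_\gamma\in\C[[\eta]]\ \text{ otherwise}.
\]

We claim that $\mathfrak L$ is closed under commutators. We have
\[
[x^\gamma,x^{\gamma'}]=\big((-y)^k-(-y)^{-k}\big)x^{\gamma+\gamma'},\qquad k=\langle\gamma,\gamma'\rangle .
\]
If none of $\gamma,\gamma',\gamma+\gamma'$ is central, there is nothing to check. Otherwise $\ell$ divides $k$, and the coefficient is $\pm2\sinh k\eta\in\C\eta+\eta^3\C[[\eta]]$. There are then three cases.
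\begin{enumerate}
\item Only $\gamma+\gamma'$ is central. The resulting coefficient lies in $\eta\C[[\eta]]$.
\item Only one of $\gamma,\gamma'$ is central. The coefficient lies in $\C[[\eta]]$.
\item All three are central. The coefficient lies in $(\C\eta^{-2}+\C[[\eta]])(\C\eta+\eta^3\C[[\eta]])$, which is contained in $\C\eta^{-1}+\eta\C[[\eta]]$.
\end{enumerate}
This proves the claim.

The Lie algebra $\mathfrak L$ is graded by $\Gamma$. By the Baker--Campbell--Hausdorff formula and induction on the grading, if all factors on one side of \eqref{KS} or \eqref{kron} have logarithms in $\mathfrak L$, then so do those on the other side. If $n(\gamma)=1$, then $\log\Psi(x^\gamma)\in\mathfrak L$. Indeed, $1/(y^{-k}-y^k)$ is regular when $\ell\nmid k$, and is an odd function of $\eta$ with a simple pole when $\ell\mid k$. All vanishing cycles have $n=1$, and changes of chart preserve $n$. By Lemma \ref{unique}, every term of the BPS diagram lies in $\mathfrak L$. So $f_\gamma$ has zero constant term in $\eta$ whenever $\ell\mid n(\gamma)$.

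We show by induction on the rank that $\Omega(\gamma;y_0)=0$ whenever $y_0^{2n(\gamma)}=1$ and $y_0^2\neq1$. Consider the constant term of \eqref{multi}. A summand with $\ell\mid k$ is odd in $\eta$, by the symmetry $y\mapsto y^{-1}$. A summand with $k>1$ and $\ell\nmid k$ vanishes at $\eta=0$, by the induction hypothesis for $\gamma/k$ and $y_0^k$. Only $k=1$ remains, so $\Omega(\gamma;y_0)=0$. These values $y_0$ are the roots of $[n(\gamma)]$. They are simple, and the leading coefficient of $[n(\gamma)]$ is $\pm1$, so the theorem follows.
\end{proof}

\section{The Action of the Flavour Algebra}\label{sec:flavour}
Fix $z=(\rho,\delta)$ in the fundamental sector. In this section $\gamma$ runs over the coset of $Q$ consisting of the classes of charge $z$. They have a common Hilbert polynomial $P$ with respect to $H$. Fix $k\gg0$ and put $D=P(k)\geq2$.

\subsection{Framed Moduli Spaces}
Let $N_\gamma$ be the moduli space of pairs $(F,\sigma)$, where $F\in\cA(H,\delta/\rho)$ has class $\gamma$ and $\sigma\in H^0(F(kH))$ is contained in no proper subobject. It is smooth and projective of dimension $D-\chi(\gamma,\gamma)$, and it carries a universal sheaf $\F$ \cite[\S3.2]{MM}. There is a projective morphism $\varphi:N_\gamma\to M_\gamma$, with fibre $\PP^{D-1}$ over each stable point.

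Let $R$ be the graded polynomial $\C$-algebra on symbols $p_j(\xi)$ of degree $j\geq1$, linear in $\xi\in K(S)$. Define
\[
q_\gamma:R\to H^*(N_\gamma,\C),\qquad p_j(\xi)\mapsto j!\,\ch_j\RHom(\xi,\F),
\]
where $\RHom$ is taken along $S$.

\begin{lem}\label{taut}
The map $q_\gamma$ is surjective. In particular, $N_\gamma$ is connected or empty, and has no odd cohomology.
\end{lem}
\begin{proof}
We use Beauville's argument \cite{Be}. On $N_\gamma\times N_\gamma$, consider the map
\[
\RHom(\F_1,\F_2)\to H^0(\F_2(kH))/\cO\sigma_2
\]
given by evaluation on $\sigma_1$. Its shifted cone is a complex of vector bundles $\cK^0\to\cK^1$ of rank $1-\dim N_\gamma$. The kernel at a point consists of the maps $F_1\to F_2$ that send $\sigma_1$ into $\C\sigma_2$. A non-zero such map does not kill $\sigma_1$, so it is surjective, and hence an isomorphism.

The degeneracy locus is thus the diagonal, which has the expected codimension. By the Thom--Porteous formula, $c_{\dim N_\gamma}(\cK^1-\cK^0)$ is a combination of the components of the diagonal with positive coefficients. As a correspondence it acts invertibly on cohomology. The cohomology of $S$ is algebraic, so by Grothendieck--Riemann--Roch this class lies in $\operatorname{im}q_\gamma\otimes\operatorname{im}q_\gamma$.
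\end{proof}

Let $\mathbf V=\bigoplus_\gamma R_\gamma$, where each $R_\gamma$ is a copy of $R$. For a root $\alpha\in Q$ define $X_\alpha:R_\gamma\to R_{\gamma+\alpha}$ by
\begin{equation}\label{vertex}
X_\alpha w=\operatorname{Res}_{u=0}\ u^{(\alpha,\gamma)}\exp\Big(\sum_{j\geq1}\frac{p_j(\alpha)}{j}u^j\Big)\,w\big(p_j(\xi)-(\alpha,\xi)u^{-j}\big)\,du .
\end{equation}
The last factor means that the indicated substitution is made in the polynomial $w$.

Let $R'\subset R$ be generated by the $p_j(\xi)$ with $\xi$ orthogonal to $Q$. Then $\mathbf V$ is the tensor product of $R'$ with the Fock module attached to a coset of $Q$ in the weight lattice, and the $X_\alpha$ are the zero modes of its vertex operators. By the theorem of Frenkel and Kac \cite{FK}, the $X_\alpha$, multiplied by signs depending only on $\alpha$ and $\gamma$, define a representation of $\g$ in which $R_\gamma$ has weight $\lambda(\gamma)$. This representation commutes with $R'$. We will show that it descends to the cohomology of the $N_\gamma$.

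\subsection{Degenerating the Surface}
Fix a root $\alpha$. For a suitable blow-down structure on $S$ we have $c_1(\alpha)=E_1-E_2$. Let the second point approach the first. This gives a smooth family $\mathcal X\to U$ of marked surfaces over a connected smooth curve, with $S$ as one fibre. One fibre $X$ is a weak del Pezzo surface with a single $(-2)$-curve $C$, of class $c_1(\alpha)$, and the other fibres are del Pezzo. Let $f:\mathcal X\to\mathcal Y$ be the relative anticanonical model. It contracts only $C$, and $H$ descends to a relatively ample bundle on $\mathcal Y$.

Let $\mathcal J$ be the moduli space of pairs $(G,\sigma)$ on the fibres of $\mathcal Y/U$. Here $G$ is Gieseker semistable with Hilbert polynomial $P$, and $\sigma\in H^0(G(kH))$ lies in no proper subsheaf with the same reduced Hilbert polynomial. Write Simpson's relative moduli space \cite{Si} as $Z/\!\!/GL_D$. Then $\mathcal J$ is the free GIT quotient of $Z\times\C^D$ for a determinant character. So it is a fine moduli space, projective over $U$.

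Let $\mathcal N_\gamma\to\mathcal J$ be the relative Quot scheme of quotients $f^*G\to F$ with $F$ of class $\gamma$. Its fibre over the point of $U$ corresponding to $S$ is $N_\gamma$. Denote its fibre at $X$ by $N^X_\gamma$.

\begin{lem}\label{family}
For every point of $\mathcal N_\gamma$ we have $Rf_*F=G$. The space $\mathcal N_\gamma$ is smooth and projective over $U$. Consequently $\ker q_\gamma$ may be computed on $N_\gamma^X$.
\end{lem}
\begin{proof}
Locally over $\mathcal Y$, the sheaf $F$ is a quotient of a trivial bundle, so $R^1f_*F=0$. The map $G\to f_*F$ is an isomorphism away from the singular point, and so is injective. Both sides have Hilbert polynomial $P$, so it is an isomorphism.

Thus $\mathcal N_\gamma$ is open in the stack of all pairs $(F,\sigma)$. It is defined by the conditions that $R^1f_*F=0$, that $f^*f_*F\to F$ is surjective, and that $(f_*F,\sigma)\in\mathcal J$. For any sheaf $I$, adjunction gives
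\begin{equation}\label{adj}
\Hom(F,I)\subset\Hom(G,f_*I).
\end{equation}
Hence $\Ext^2(F,F)^*\subset\Hom(G,G(-H))=0$. Since $F(kH)$ also has no higher cohomology, $\mathcal N_\gamma$ is smooth over $U$. It is projective by construction. The tautological classes are defined on all of $\mathcal N_\gamma$, so they satisfy the same relations on every fibre.
\end{proof}

\subsection{Hecke Correspondences}
The following residue computation is of the kind used by Negu\c{t} \cite{Ne}.

\begin{lem}\label{hecke}
The operators $X_{\pm\alpha}$ preserve $\bigoplus_\gamma\ker q_\gamma$.
\end{lem}
\begin{proof}
We work on $X$. The sheaf $\Sigma=\cO_C(-1)$ has class $\alpha$, and satisfies $Rf_*\Sigma=0$ and $\Sigma\otimes K\cong\Sigma$. By \eqref{adj}, $\Hom(F,\Sigma)=0$ for every point of every $N^X_\gamma$. Consider exact sequences
\begin{equation}\label{ext}
0\to\Sigma\to F'\to F\to0 .
\end{equation}
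Here $Rf_*F'=Rf_*F$, so $F$ and $F'$ have the same framings.

Suppose that $F\in N^X_\gamma$ and that \eqref{ext} does not split. Let $I$ be the image of $f^*G\to F'$. It surjects onto $F$ and has $Rf_*I=G$. So $I\cap\Sigma$ is killed by $Rf_*$, and is therefore $0$ or $\Sigma$. The first case would split the sequence. Hence $I=F'$ and $F'\in N^X_{\gamma+\alpha}$.

Conversely, let $F'\in N^X_{\gamma+\alpha}$. It has no subsheaf of finite length, because $f_*F'$ is torsion free. So any non-zero map $\Sigma\to F'$ is injective, and its cokernel lies in $N^X_\gamma$.

Let $\cK^0\to\cK^1$ be a map of vector bundles on a smooth projective variety, with Chern roots $a_i$ and $b_i$. Let $\mathcal Z\subset\PP(\cK^0)$ be the zero scheme of $\cO(-1)\to\cK^1$, with its localized Euler class, and put $\zeta=c_1(\cO(1))$. The push-forward from $\mathcal Z$ of a polynomial $g(\zeta)$, capped with this class, is the coefficient of $\zeta^{-1}$ in the expansion at infinity of
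\begin{equation}\label{push}
g(\zeta)\prod_i(\zeta+b_i)\Big/\prod_i(\zeta+a_i).
\end{equation}

First apply this on $N^X_\gamma$ to the two-term complex $\RHom(\F,\Sigma)[1]$. Then $\mathcal Z$ parametrizes non-split sequences \eqref{ext}, with universal subsheaf $\Sigma\boxtimes\cO(1)$. It maps to $N^X_{\gamma+\alpha}$, and $p_j(\xi)$ pulls back to $p_j(\xi)+(\alpha,\xi)\zeta^j$. By Serre duality $\cK^1-\cK^0=\RHom(\Sigma,\F)^\vee$, so the ratio in \eqref{push} is
\[
\zeta^{(\alpha,\gamma)}\exp\Big(-\sum_jp_j(\alpha)\zeta^{-j}/j\Big).
\]
Put $u=1/\zeta$ and use $(\alpha,\gamma+\alpha)=(\alpha,\gamma)+2$. We find that pulling back $q_{\gamma+\alpha}(w)$ and pushing it forward gives $q_\gamma(X_{-\alpha}w)$. This proves the claim for $X_{-\alpha}$.

Next apply \eqref{push} on $N^X_{\gamma+\alpha}$ to $\RHom(\Sigma,\F)$. This is a two-term complex, since $\Ext^2(\Sigma,F')=\Hom(F',\Sigma)^*=0$. The universal subsheaf is now $\Sigma\boxtimes\cO(-1)$, and $\mathcal Z$ maps to $N^X_\gamma$. The class $p_j(\xi)$ pulls back to $p_j(\xi)-(\alpha,\xi)(-\zeta)^j$, and the ratio in \eqref{push} is
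\[
\zeta^{-(\alpha,\gamma)-2}\exp\Big(\sum_jp_j(\alpha)(-\zeta)^{-j}/j\Big).
\]
With $u=-1/\zeta$, the class $q_\gamma(w)$ is carried to $\pm q_{\gamma+\alpha}(X_\alpha w)$. This proves the claim for $X_\alpha$.
\end{proof}

By Lemmas \ref{taut} and \ref{hecke}, the finite-dimensional space
\[
\mathbf H=\bigoplus_\gamma H^*(N_\gamma,\C)[\dim N_\gamma]
\]
is a representation of $\g$, in which the summand $\gamma$ has weight $\lambda(\gamma)$. The operator $X_\alpha$ changes the degree in $R$ by $-(\alpha,\gamma)-1$, while
\[
\dim N_{\gamma+\alpha}-\dim N_\gamma=-2(\alpha,\gamma)-2 .
\]
So $\g$ preserves the shifted cohomological grading of $\mathbf H$.

\subsection{Proof of Theorem \ref{main}}
By the decomposition theorem \cite{BBD},
\[
R\varphi_*\C[\dim N_\gamma]=\bigoplus_j\mathcal P_j[-j]
\]
with pure perverse sheaves $\mathcal P_j$. The next lemma is the virtual smallness of Meinhardt and Reineke \cite{MR}. We include the short proof.

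\begin{lem}\label{small}
We have $\mathcal P_j=0$ for $j>D-1$, and $\mathcal P_{D-1}=IC_\gamma$.
\end{lem}
\begin{proof}
The points of $M_\gamma$ with stable factors of classes $\gamma_1,\dots,\gamma_m$ form a set of dimension at most $\sum_a(1-\chi(\gamma_a,\gamma_a))$. Since $\Ext^2$ vanishes, the stack of filtered sheaves with given ordered stable factors has dimension $-m-\sum_{a<b}\chi(\gamma_b,\gamma_a)$. The Euler form is symmetric on these classes, so the fibre of $\varphi$ over such a point $x$ satisfies
\[
2\dim\varphi^{-1}(x)\leq2D-2m-\chi(\gamma,\gamma)+\sum_a\chi(\gamma_a,\gamma_a).
\]
Let $Y$ be the support of a simple summand of $\mathcal P_j$, and let $x$ be a general point of $Y$. Looking at the stalk at $x$, we get
\[
j\leq\dim Y+2\dim\varphi^{-1}(x)-\dim N_\gamma\leq D-m .
\]
So $j\leq D-1$, with equality only if $Y$ meets the stable locus. There $\varphi$ is smooth with fibre $\PP^{D-1}$, and the lemma follows.
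\end{proof}

The spaces $M_\gamma$ are open and closed in Simpson's moduli space with Hilbert polynomial $P$. Its ample line bundle is a product of powers of determinants of the spaces $H^0(F(jH))$. Its first Chern class therefore pulls back to $L=p_1(\xi)$, where $\xi$ is a combination of the $\cO(-jH)$ that does not depend on $\gamma$. Thus $L\in R'$, and $L$ commutes with $\g$.

Every finite-dimensional graded $\C[L]$-module is a direct sum of \emph{strings}, with one basis vector in each of the degrees $j-l+1,j-l+3,\dots,j+l-1$. The centres $j$ and the lengths $l$ are determined by the module. By the hard Lefschetz theorem for $\mathcal P_j$, the summand $H^*(M_\gamma,\mathcal P_j)[-j]$ of $\mathbf H$ is a sum of strings with centre $j$. This way of detecting perverse degree comes from \cite{dCM}. By Lemma \ref{small} and Theorem \ref{corr}, $\Omega(\gamma;y)$ is the sum of $[l]$ over the strings with centre $D-1$ in the weight space $\lambda(\gamma)$.

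Decompose $\mathbf H=\bigoplus_\nu V_\nu\otimes U_\nu$, where each $U_\nu$ is a graded $\C[L]$-module. Let $m_\nu$ be the sum of $[l]$ over the strings of $U_\nu$ with centre $D-1$. Then
\[
\mathbf{\Omega}(z;y)=\sum_\nu m_\nu\ch V_\nu .
\]
Since $N_\gamma$ has no odd cohomology, these strings have $l\equiv\chi(\gamma,\gamma)\pmod 2$. By \eqref{euler} and the congruence $c^2\equiv\delta$, we have
\[
\chi(\gamma,\gamma)\equiv\rho+\rho\delta+\delta\equiv n\pmod 2 .
\]
This proves part (1).

The matrix of dominant weight multiplicities is unitriangular, so each $m_\nu$ is an integer combination of the $\Omega(\gamma;y)$. Part (2) thus follows from Theorem \ref{div}. Finally, $(-1)^{n+1}m_\nu(1)$ is non-negative by (1) and divisible by $n$ by (2). Charges outside the fundamental sector are covered by invariance under $\Theta$. \qed

\begin{rmk}
If $\Omega(\gamma;y)\neq0$, then Theorem \ref{div} forces $1-\chi(\gamma,\gamma)\geq n(\gamma)-1$. If equality holds, then $\Omega(\gamma;y)=[n(\gamma)]$, because $M_\gamma$ is irreducible. These are the genus bound \cite[(2.2)]{DMN} and the observation, made there, that a charge of genus zero contributes a single multiplet.
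\end{rmk}

\section{The Spin Content}\label{sec:ex}
As usual, we read the refined index as the spin character of the BPS states. Spin purity then says that each $m_\nu$ is an integer multiple of $[n]$. The factorization hypothesis says that each $m_\nu/[n]$ is a sum of polynomials $[k]$.

\subsection{A Primitive Charge}
\begin{thm}
In each of the three theories, $\mathbf{\Omega}((1,0);y)=\ch\g+[3]$. Hence spin purity fails.
\end{thm}
\begin{proof}
A torsion free sheaf of rank one and degree zero is $I_Z(c)$ with $c\cdot H=0$. Its Euler characteristic is $1+c^2/2-\operatorname{length}Z$. This vanishes exactly when $c$ is a root and $Z$ is empty, or when $c=0$ and $Z$ is a point. So each root contributes $1$. The weight zero has $M_\gamma=S$ and contributes $r+[3]$.
\end{proof}

For $E_7$ the value at $y=1$ is $\mathbf{133}+3\times\mathbf 1$, in agreement with \cite[(5.13)]{HHN}. The three singlets are therefore not three hypermultiplets. They form a single multiplet of higher spin.

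\subsection{Type $III^*$ Singular Fibres}
\begin{thm}
In the $E_7$ theory, $\mathbf{\Omega}((2,-2);y)=[2]\ch\g+[4]$. Since $[4]=[2]([3]-[1])$, the factorization hypothesis fails.
\end{thm}
\begin{proof}
The classes of this charge are $\gamma=(2,K+\beta)$ with $\beta\in Q$, and $1-\chi(\gamma,\gamma)=3-(\beta,\beta)$. So only $\beta=0$ and the roots can contribute. In these cases $-K-\beta=\ell+\ell'$ for two lines with $\ell\cdot\ell'=m$, where $m=2$ and $m=1$ respectively.

The stack of semistable sheaves of class $\gamma$ contains $\cO(-\ell)\oplus\cO(-\ell')$ and is smooth of dimension $2m-2$. The strictly semistable sheaves are extensions of two such line bundles, so they form a locus of dimension at most $m-2$. Hence stable sheaves exist. By Lemma \ref{taut}, $M_\gamma$ is irreducible and has no odd intersection cohomology.

It follows that each root contributes $[2]$, and that the weight zero contributes $[4]+j[2]$ for some $j$. Theorem \ref{main} gives $j\geq7$, since the adjoint representation occurs with multiplicity $[2]$.

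For $\beta=0$, the group $H^2(N_\gamma)$ is spanned by the classes $p_1(\xi)$. The lattice $K(S)$ has rank $10$, and $p_1(\cO)=0$ by acyclicity, so $\dim H^2(N_\gamma)\leq9$. By the decomposition theorem, $H^*(N_\gamma)$ contains $IH^*(M_\gamma)\otimes H^*(\PP^{D-1})$, whose part of degree two has dimension $j+2$. Thus $j=7$.
\end{proof}

At $y=1$ this is $-2\times(\mathbf{133}+2\times\mathbf 1)$, which is the entry $n=2$ of \cite[Table 1]{HHN}.

\end{document}
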